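\documentclass[aps,prb,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Rung, leg and ring exchange constants of spin ladders from
Raman scattering with unknown light-scattering couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas and Singh showed that polarized two-magnon Raman intensities give
the ratio of the rung and leg exchange constants of a spin ladder up to
an unknown factor, the ratio of the Raman couplings. We remove this
factor. For the Heisenberg ladder, the temperature dependence of the first
frequency moment in one polarization gives both exchange constants in
closed form. With diagonal and ring exchange, four ratios of moments, from
which the Raman couplings cancel, give all four constants. The closed forms
use high-temperature coefficients, but we prove that data from any
temperature interval, however low, fix the constants uniquely, and that
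the four ratios at two temperatures generically suffice. We also prove
that at every positive temperature the Freitas-Singh intensity law holds
only if diagonal and ring exchange both vanish. For the ground state of
the Heisenberg ladder, we eliminate the unknown factor by means of the
magnetic polarizabilities.
\end{abstract}

\maketitle

\section{Introduction}

A quantitative theory of a magnetic insulator starts from its exchange
constants. A two-leg spin ladder has at least two of them, $J_r$ on the
rungs and $J_l$ on the legs, and the cuprate ladders also have a sizable
ring exchange. Two-magnon Raman scattering is a natural probe of these
constants, because the polarization of the light selects the direction of
the bonds~\cite{FL,Sugai}. The difficulty is that light couples to rungs
and legs with strengths $J'_r$ and $J'_l$ which are themselves unknown.

Freitas and Singh~\cite{FS} showed that in Fleury-Loudon-Elliott theory the
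line shape of the Heisenberg ladder is independent of polarization, and
that the angular variation of the intensity measures
$\kappa=J_rJ'_l/(J_lJ'_r)$. To obtain $J_r/J_l$ they had to postulate a
value for $J'_r/J'_l$. The other route has been to calculate the line
shape. This has been done for finite clusters~\cite{Natsume}, at weak and
strong rung coupling~\cite{Orignac,Jurecka}, for ladders with an exact
rung-singlet ground state~\cite{Bibikov}, and most completely by continuous
unitary transformations~\cite{SKU,Schmidt}. The last method gives good fits
to the cuprates, and it shows numerically that ring exchange makes the rung
and leg line shapes differ. It rests on extrapolated series in the
two-triplon sector, and it leaves open whether different Hamiltonians can
give the same spectra.

Frequency moments avoid the calculation of line shapes. They have long been
used in light scattering, both at high temperature~\cite{Brya} and in the
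ground state~\cite{SFLS}. Recently Paul, Schuster and Alicea~\cite{PSA}
proved that broad classes of Hamiltonians can be recovered from moments of
the dynamical spin structure factor. Their protocols use single-spin
correlations throughout the Brillouin zone, and the one that needs neither
high temperatures nor strong fields is for one- and two-body interactions.
Raman scattering supplies only the correlations of two bond operators, at
zero momentum and with unknown normalizations.

We show here that this is enough to determine the ladder Hamiltonian,
including its four-spin term. We first derive explicit inversion formulas
that contain no Raman couplings. We then prove that the solution remains
unique when only low temperatures are accessible, and establish a converse
of the Freitas-Singh intensity law. No expansion in $J_r/J_l$ or its
inverse is made.

\section{Spin-Ladder Models and Raman Sum Rules}

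We consider a periodic spin-1/2 ladder of $L$ rungs, with $L\to\infty$
unless stated otherwise, and write $h_{ij}=\vec S_i\cdot\vec S_j$. The sites
of a plaquette are labeled so that (12), (34) are rungs, (13), (24) are
legs, and (14), (23) are diagonals. The Hamiltonian is
\begin{equation}
H=J_rH_r+J_lH_l+J_dH_d+J_c\sum_{\square}Q,\qquad
Q=2(h_{12}h_{34}+h_{13}h_{24}-h_{14}h_{23}),
\label{H}
\end{equation}
where $H_r$, $H_l$ and $H_d$ are the sums of $h_{ij}$ over all rungs, legs
and diagonals. We call $J=(J_r,J_l,J_d,J_c)$ \emph{admissible} if
\begin{equation}
\Delta_r\equiv J_r-J_d-J_c>0,\qquad \Delta_l\equiv J_l-J_d-J_c>0,
\end{equation}
and we assume this throughout. The constants $J_d$ and $J_c$ may have
either sign. The \emph{Heisenberg ladder}, $J_d=J_c=0$, is admissible for
all $J_r,J_l>0$.

We use the same Raman operator as Ref.~\cite{FS}. For parallel
polarizations at an angle $\theta$ to the rungs, it is
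\begin{equation}
R=v_rH_r+v_lH_l,\qquad v_r=J'_r\cos^2\theta,\quad v_l=J'_l\sin^2\theta,
\label{R}
\end{equation}
where $J'_r$ and $J'_l$ are arbitrary nonzero real numbers. At temperature
$T=1/\beta$, with Boltzmann probabilities $p_m$, the intensity is
\begin{equation}
I(\omega,\theta)=\frac1L\sum_{m,n}p_m
\bigl|\langle n|R-\langle R\rangle|m\rangle\bigr|^2\delta(\omega-E_n+E_m)
\equiv\sum_{a,b=r,l}v_av_bS_{ab}(\omega),
\end{equation}
with $S_{ab}$ real and symmetric. Measurements at $\theta=0$, $\pi/4$ and
$\pi/2$ give the three functions $J'_aJ'_bS_{ab}$. In the Heisenberg ladder
$H_l=(H-J_rH_r)/J_l$, which leads to the Freitas-Singh law
\begin{equation}
I(\omega,\theta)=(\cos^2\theta-\kappa\sin^2\theta)^2I(\omega,0),
\qquad\omega\ne0.
\label{law}
\end{equation}

We need two standard sum rules. With
$\psi=L^{-1}\ln{\rm Tr}\,e^{-\beta H}$, they read
\begin{align}
W_{ab}&\equiv\int d\omega\,\frac{1-e^{-\beta\omega}}{\beta\omega}
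S_{ab}(\omega)
=\frac{\partial^2\psi}{\partial(\beta J_a)\,\partial(\beta J_b)},
\label{W}\\
M_{ab}&\equiv\frac2\beta\int d\omega\,\omega S_{ab}(\omega)
=\frac1{\beta L}\bigl\langle[H_a,[H,H_b]]\bigr\rangle .
\label{M}
\end{align}
Thus $W$ is the total weight of the Bose-corrected spectrum, and by
detailed balance $M$ is the second moment of that spectrum. The central
line due to energy fluctuations~\cite{Reiter} is included in $W$ and does
not contribute to $M$.

To evaluate the commutators we start from the spin-1/2 identities
\begin{equation}
h_{ij}^2=\tfrac3{16}-\tfrac12h_{ij},\quad
[h_{ij},\vec S_i]=i\,\vec S_i\times\vec S_j,\quad
[h_{ij},\vec S_i\times\vec S_j]=-\tfrac i2(\vec S_i-\vec S_j).
\label{basic}
\end{equation}
Let $\chi_{ijk}=\vec S_i\cdot(\vec S_j\times\vec S_k)$. The symmetric part
of the tensor $S_i^\mu S_j^\nu$ commutes with $h_{ij}$, so for distinct
sites
\begin{equation}
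[h_{ij},h_{ik}]=i\chi_{ijk},\qquad
[h_{ij},h_{ik}h_{jm}]=-\tfrac i4(\chi_{ikm}-\chi_{jkm}).
\end{equation}
If $H_\square$ collects the terms of $H$ lying within one plaquette, then
\begin{equation}
[h_{13},H_\square]=-i(J_r-J_d)(\chi_{123}+\chi_{134})
-iJ_c(\chi_{124}+\chi_{234}).
\end{equation}
The other leg follows from the relabeling $1\leftrightarrow2$,
$3\leftrightarrow4$. The rungs follow from $2\leftrightarrow3$ together
with $J_r\leftrightarrow J_l$. Summing over the ladder gives
\begin{equation}
[H_r,H]=i\Delta_l\sum_\square\Gamma,\qquad
[H_l,H]=-i\Delta_r\sum_\square\Gamma+iJ_dU+iJ_cV,
\label{comm}
\end{equation}
where
\begin{align}
\Gamma&=\chi_{123}+\chi_{134}-\chi_{124}-\chi_{234}\nonumber\\
&=(\vec S_1\times\vec S_2)\cdot(\vec S_3-\vec S_4)
+(\vec S_1-\vec S_2)\cdot(\vec S_3\times\vec S_4).
\end{align}
The operators $U$ and $V$ come from the four leg bonds that stick out of
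each plaquette. Let $(35)$ be such a bond. It contributes $\chi_{352}$ to
$U$. To $V$ it contributes $Q$ with $\vec S_3$ replaced by
$\vec S_3\times\vec S_5$.

Let $\tau$ denote the normalized trace. At $\beta=0$, Eq.~(\ref{M}) becomes
$M_{ab}=\tau([H_a,H]^\dagger[H_b,H])/L$. The individual terms of
$\sum\Gamma$, $U$ and $V$ involve different sets of spins and are linear in
each spin, so they are orthogonal under $\tau$. We have
$\tau(h_{ij}^2)=3/16$ and $\tau(\chi_{ijk}^2)=3/32$. Each of the three
four-spin products in $Q$ has squared norm $9/256$, and any two have
overlap $3/256$, so that $\tau(Q^2)=21/64$. Replacing $\vec S_3$ by
$\vec S_3\times\vec S_5$ halves this value. Each of the three sums has four
terms per plaquette, and therefore
\begin{equation}
M(\beta=0)=\frac38
\begin{pmatrix}
\Delta_l^2&-\Delta_l\Delta_r\\
-\Delta_l\Delta_r&\ \Delta_r^2+J_d^2+\frac74J_c^2
\end{pmatrix}.
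\label{M0}
\end{equation}

A further use of Eq.~(\ref{basic}) gives
\begin{equation}
[H_r,\Gamma]=-4iX,\qquad [H_r,X]=i\Gamma,
\label{rot}
\end{equation}
with
\begin{align}
X&=\tfrac14(\vec S_1-\vec S_2)\cdot(\vec S_3-\vec S_4)
-(\vec S_1\times\vec S_2)\cdot(\vec S_3\times\vec S_4)\nonumber\\
&=\tfrac14(h_{13}+h_{24}-h_{14}-h_{23})-h_{13}h_{24}+h_{14}h_{23}.
\end{align}
At every temperature, the rung moment is thus an average on one plaquette:
\begin{equation}
M_{rr}=-4\Delta_l\langle X\rangle/\beta .
\label{MX}
\end{equation}

\section{Exchange Constants in Closed Form}

We first calculate $\langle X\rangle$ for an isolated plaquette. On its two
singlet states, in terms of Pauli matrices,
\begin{align}
h_{12}=h_{34}&=-\tfrac14+\tfrac12\sigma_z,\nonumber\\
h_{13}=h_{24}&=-\tfrac14-\tfrac14\sigma_z+\tfrac{\sqrt3}4\sigma_x,\\
h_{14}=h_{23}&=-\tfrac14-\tfrac14\sigma_z-\tfrac{\sqrt3}4\sigma_x.\nonumber
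\end{align}
On this subspace $Q=\frac38-h_{12}-h_{13}+h_{14}$ and
$X=\frac{\sqrt3}2\sigma_x$. The trace of $X^2$ over all sixteen states is
$16(\frac3{64}+\frac{12}{256})=\frac32$. The singlets exhaust this value,
so $X$ vanishes on the other states. On the singlets
$H_\square=\epsilon+b_x\sigma_x+b_z\sigma_z$, with
\begin{equation}
\epsilon=-\tfrac12(J_r+J_l+J_d)+\tfrac58J_c,\qquad
b_x=\tfrac{\sqrt3}2\Delta_l .
\end{equation}
Writing $b^2=b_x^2+b_z^2$, and $Z_\square=16+O(\beta^2)$ for the partition
function of the plaquette, we obtain
\begin{equation}
\langle X\rangle_\square=-\frac{3\Delta_l}{2Z_\square}\,
e^{-\beta\epsilon}\,\frac{\sinh\beta b}{b}.
\label{plaq}
\end{equation}

For the full ladder,
\begin{equation}
\langle X\rangle=-\beta\tau(XH)+\frac{\beta^2}2\tau(XH^2)
-\frac{\beta^3}6\bigl[\tau(XH^3)-3\tau(XH)\tau(H^2)\bigr]+O(\beta^4).
\label{cum}
\end{equation}
A product of terms of $H$ contributes only if every spin outside the
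plaquette that occurs in it occurs at least twice. The product must also
touch both rungs of the plaquette, since the partial trace of $X$ over
either rung is zero. No product of one or two terms that contains an
outside spin meets both conditions. Hence Eq.~(\ref{plaq}) is correct for
the ladder through order $\beta^2$, and
\begin{equation}
M_{rr}=\tfrac38\Delta_l^2\,[1-\beta\epsilon+O(\beta^2)].
\label{M1}
\end{equation}

For the Heisenberg ladder we go one order further. Here
$b^2=J_r^2-J_rJ_l+J_l^2$ and
$Z_\square=16[1+\frac3{16}\beta^2(J_r^2+J_l^2)+O(\beta^3)]$, so that
\begin{equation}
\langle X\rangle_\square=-\frac{3\beta J_l}{32}
\Bigl[1+\frac\beta2(J_r+J_l)
+\frac{\beta^2}{48}(5J_r^2+4J_rJ_l+5J_l^2)+O(\beta^3)\Bigr].
\end{equation}
By the two conditions above, the only further third-order products consist
of one plaquette bond $h$ and two copies of a bond $g$ not in the
plaquette. We use $hg^2+ghg+g^2h=\frac32(hg^2+g^2h)-\frac12[g,[g,h]]$. The
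first part cancels against the subtraction in Eq.~(\ref{cum}). By
Eq.~(\ref{basic}), the second contributes $-\frac14\tau(Xh)$ if $g$ and $h$
share a spin, and zero otherwise. Now $\tau(Xh)$ is $3/64$ for a leg and
zero for a rung, and each leg of the plaquette touches two outside legs.
The correction to $\langle X\rangle$ is therefore
$4\cdot\frac1{24}\cdot\frac3{64}\,\beta^3J_l^3=\beta^3J_l^3/128$.

By Eq.~(\ref{law}), the first moment at any angle is a multiple of the
first moment at $\theta=0$. If the Raman couplings do not depend on
temperature, then at any angle for which it does not vanish,
\begin{gather}
T\int d\omega\,\omega I(\omega,\theta)\ \propto\
1+a_1\beta+a_2\beta^2+O(\beta^3),\nonumber\\
a_1=\tfrac12(J_r+J_l),\qquad a_2=\tfrac1{48}(5J_r^2+4J_rJ_l+J_l^2).
\label{series}
\end{gather}
The combination $24a_2-a_1^2$ is the perfect square $(3J_r+J_l)^2/4$. This
gives our first inversion formula,
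\begin{equation}
J_r=\sqrt{24a_2-a_1^2}-a_1,\qquad J_l=3a_1-\sqrt{24a_2-a_1^2}.
\label{inv1}
\end{equation}
\emph{Both exchange constants of the Heisenberg ladder follow from the
inelastic spectrum in a single polarization, measured in arbitrary units.}
The quantity that had to be postulated in Ref.~\cite{FS} is then an output,
$J'_r/J'_l=J_r/(\kappa J_l)$.

We now restore $J_d$ and $J_c$, and also let $J'_r$ and $J'_l$ vary
arbitrarily with temperature. The Raman couplings, including their signs,
cancel from the four ratios
\begin{equation}
y_1=\frac{M_{rr}}{W_{rr}},\quad y_2=\frac{M_{ll}}{W_{ll}},\quad
y_3=\frac{M_{rl}^2}{W_{rr}W_{ll}},\quad
y_4=\frac{M_{rl}W_{rl}}{W_{rr}W_{ll}}.
\label{y}
\end{equation}
The first two are the mean square widths of the rung and leg spectra.

Expanding $\psi$ gives
$LW_{ab}=\tau(H_aH_b)-\frac\beta2\tau(H\{H_a,H_b\})+O(\beta^2)$. In
$\tau(HH_r^2)/L$, the square of one rung contributes $-3J_r/32$, and
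neighboring rungs contribute $2J_c\tau(Qh_{12}h_{34})=9J_c/64$. In the
mixed trace only a rung and a leg with a common spin contribute. There are
four such pairs per plaquette, and $\frac12\{h_{12},h_{13}\}=\frac14h_{23}$.
Hence
\begin{gather}
W_{rr}=\tfrac3{16}\bigl[1+\beta(\tfrac12J_r-\tfrac34J_c)\bigr]+O(\beta^2),
\nonumber\\
W_{rl}=-\tfrac3{16}\beta J_d+O(\beta^2),\qquad W_{ll}=\tfrac38+O(\beta).
\end{gather}
Combining these with Eqs.~(\ref{M0}) and (\ref{M1}), we find
\begin{align}
y_1&=2\Delta_l^2(1+\beta\Theta)+O(\beta^2),&
y_2&=\Delta_r^2+J_d^2+\tfrac74J_c^2+O(\beta),\nonumber\\
y_3&=2\Delta_l^2\Delta_r^2+O(\beta),&
y_4&=\beta\Delta_l\Delta_rJ_d+O(\beta^2),
\label{yser}
\end{align}
where
$\Theta=-\epsilon-\frac12J_r+\frac34J_c=\frac12\Delta_l+J_d+\frac58J_c$.
These equations can be solved in succession. With all quantities evaluated
at $\beta=0$,
\begin{gather}
\Delta_l=\sqrt{y_1/2},\qquad \Delta_r=\sqrt{y_3/y_1},\qquad
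J_d=\frac{\partial_\beta y_4}{\Delta_l\Delta_r},\nonumber\\
J_c=\tfrac85\bigl(\partial_\beta\ln y_1-\tfrac12\Delta_l-J_d\bigr),\qquad
J_{r,l}=\Delta_{r,l}+J_d+J_c .
\label{inv2}
\end{gather}
\emph{All four exchange constants are thus given by ratios of Raman
moments.} If it is known that $J_d=0$, as in the model of
Ref.~\cite{Schmidt}, then $\Delta_r^2=y_2-\frac74J_c^2$, and the normalized
rung and leg line shapes suffice.

The same counting applies to a nearest-neighbor ladder with $n\ge2$ legs
and spin $S$. With $s=S(S+1)/3$ one has $\tau(h_{ij}^2)=3s^2$ and
$\tau(\chi_{ijk}^2)=6s^3$. A unit cell contains $n-1$ rung bonds, $n$ leg
bonds and $4(n-1)$ adjacent rung-leg pairs. At $\beta=0$ this gives
\begin{equation}
y_1=8sJ_l^2,\qquad y_2=8s\,\frac{n-1}{n}\,J_r^2 .
\label{nleg}
\end{equation}

\section{Uniqueness at Low Temperatures}

In many materials the high-temperature regime cannot be reached. To deal
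with this case we use two known theorems.

(A) For an infinite spin chain with a translation-invariant interaction of
finite range, the equilibrium state at $T>0$ is unique and has
exponentially decaying correlations. The function $\psi$ and the averages
of local operators are real-analytic in the products of $\beta$ with the
coupling constants~\cite{Araki}. A ladder is such a chain, so $W$ and $M$
are jointly analytic in $J$ and $\beta$ for $0\le\beta<\infty$.

(B) An automorphism of the algebra of spin observables that leaves an
equilibrium (KMS) state with $0<\beta<\infty$ invariant commutes with the
time evolution. This is the uniqueness of the modular group, applied to a
simple algebra~\cite{BR}.

We first find when $M$ is singular. Suppose that
$\sum_{ab}v_av_bM_{ab}=0$ at some $\beta>0$ for a real vector $v$, and put
$R=v_rH_r+v_lH_l$ and $A=i[H,R]$. Let $O$ be any Hermitian local operator
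and $B$ the sum of its translates. In a thermal state the double commutator
is a positive semidefinite form, so the Schwarz inequality gives
\begin{equation}
|\langle[A,O]\rangle|^2=\frac{|\langle[B,[H,R]]\rangle|^2}{L^2}
\le\frac{\langle[B,[H,B]]\rangle}{L}\,\frac{\langle[R,[H,R]]\rangle}{L}.
\end{equation}
As $L\to\infty$ the first factor stays bounded and the second tends to
zero. Thus $\langle[A,O]\rangle=0$ in the infinite ladder for every local
$O$. The operator $A$ is a sum of terms of finite range, so it generates a
flow, and the local operators form a core for its generator~\cite{BR}. The
equilibrium state is therefore invariant under this flow.

By (B), the flows of $A$ and $H$ commute, so $[H,A]$ commutes with every
local operator. Expanding $[H,A]$ in traceless products of spin components,
we conclude that all its coefficients vanish. On a long finite ladder we
then have $\tau(A^2)=\tau(R[H,[H,R]])=0$, so $A=0$. Conversely, $A=0$ makes
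$v$ a null vector of $M$ at every $\beta$. Hence the null space of $M$ does
not depend on temperature, and it can be read off from Eq.~(\ref{M0}), whose
determinant is
\begin{equation}
\det M(\beta=0)=\tfrac9{64}\,\Delta_l^2\,\bigl(J_d^2+\tfrac74J_c^2\bigr).
\end{equation}
Equation~(\ref{law}), with any constant $\kappa$, makes the quadratic form
of $M$ a perfect square, and so requires $\det M=0$. We have thus proved
its converse. \emph{At any given $T>0$, the law (\ref{law}) holds if and
only if $J_d=J_c=0$. Otherwise there is inelastic scattering at every
angle.} In particular, diagonal and ring exchange can never compensate
each other.

The same argument shows that $M_{rr}$ and $M_{ll}$ are always positive. By
the Schwarz inequality, $M_{aa}^2$ is at most $W_{aa}$ times the fourth
moment of the Bose-corrected spectrum. That moment is a local average and
is finite, so $W_{aa}>0$. The ratios $y=(y_1,\dots,y_4)$ are therefore
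analytic for all admissible $J$ and all $0\le\beta<\infty$.

Suppose now that two ladders have the same $y$ on an interval $\cal I$ of
$\beta$. By analyticity they have the same $y$ down to $\beta=0$, and by
Eq.~(\ref{inv2}) their exchange constants coincide. This is our main
result. \emph{The ratios (\ref{y}) on any temperature interval, however low
and narrow, determine $J_r$, $J_l$, $J_d$ and $J_c$ uniquely, whatever the
Raman couplings and their temperature dependence.}

The same reasoning applies to Eqs.~(\ref{inv1}) and (\ref{nleg}). For the
Heisenberg ladder with constant Raman couplings, a nonzero first moment in
one polarization, known up to a factor on any interval, determines $J_r$
and $J_l$. For any number of legs and any spin, $y_1$ and $y_2$ on any
interval do so.

Although analytic continuation is unstable in general, the present
inversion is Lipschitz stable. For every compact set $K$ of admissible
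couplings there is a finite $C=C(K,{\cal I})$ such that
\begin{equation}
|J-\tilde J|\le C\sup_{\beta\in\cal I}|y(\beta;J)-y(\beta;\tilde J)|
\qquad\text{for all }J,\tilde J\in K,
\label{lip}
\end{equation}
in any fixed unit of energy. If this were false, there would be pairs
$J_k\ne\tilde J_k$ in $K$ for which the supremum divided by
$|J_k-\tilde J_k|$ tends to zero. Along a subsequence, $J_k$ and
$\tilde J_k$ converge, and the direction of their difference converges to a
unit vector $u$. By uniqueness the two limits are the same point. At that
point the derivative of $y$ along $u$ vanishes on $\cal I$, and hence for
all $\beta$. But Eq.~(\ref{inv2}) expresses $J$ as a smooth function of
Taylor coefficients of $y$. Differentiating it along $u$ gives $u=0$, a
contradiction.

Generically, a whole interval is not needed. The idea of using a few
generic experiments is familiar in parameter identification~\cite{Sontag},
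and a Jacobian test is also used in Ref.~\cite{PSA}. Fix any $\beta_1>0$ and
consider the analytic map $J\mapsto y(\beta_1;J)$ on the admissible set,
which is an open convex cone. Each $y_i$ is a power of $\beta$ times a
function of $\beta J$, so the leading terms in Eq.~(\ref{yser}) are also the
leading terms at small $J$. Their Jacobian with respect to
$(\Delta_l,\Delta_r,J_d,J_c)$ has magnitude
$56\beta_1\Delta_l^4\Delta_r^2|J_c|$. The full Jacobian is therefore not
identically zero, and it vanishes only on a closed set of measure zero.

By Sard's theorem the critical values of the map have measure zero. So does
their preimage, since the map is a local diffeomorphism almost everywhere.
For almost every $J$, all solutions $\tilde J$ of
$y(\beta_1;\tilde J)=y(\beta_1;J)$ are thus regular points. They are
isolated, and hence at most countable in number. By our main result, each
solution $\tilde J\ne J$ reproduces $y(\beta;J)$ only at isolated values of
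$\beta$. \emph{For every $T_1>0$, almost every admissible $J$, and all but
countably many $T_2$, the ratios at $T_1$ and $T_2$ distinguish $J$ from
every other admissible set of couplings.}

It remains to treat $T=0$, which we do for the Heisenberg ladder of any
even length. Here we use the elastic part of the Raman operator. Since $R$
is the spin-dependent polarizability, $P_a=J'_a\langle H_a\rangle/L$ are the
magnetic contributions to the polarizability along the rungs and the legs.
Such contributions are studied through the refractive
indices~\cite{Ferre}. Put $x=J_r/J_l$ and $e_a=-\langle H_a\rangle/L$. The
ground state is a unique singlet obeying the Marshall sign
rule~\cite{LM}, so $e_r,e_l>0$. The Raman couplings cancel from
\begin{equation}
\rho\equiv\kappa\,P_r/P_l=x\,e_r/e_l .
\end{equation}
For two ladders with $\tilde x>x$, the variational principle gives
\begin{equation}
xe_r+e_l\ge x\tilde e_r+\tilde e_l,\qquad
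\tilde x\tilde e_r+\tilde e_l\ge\tilde xe_r+e_l .
\end{equation}
Their sum shows that $\tilde e_r\ge e_r$, and the first then shows that
$\tilde e_l\le e_l$. Hence $\tilde\rho/\rho\ge\tilde x/x$, and for any two
Heisenberg ladders of the same length
\begin{equation}
|\ln\tilde x-\ln x|\le|\ln\tilde\rho-\ln\rho| .
\label{mono}
\end{equation}
\emph{In the ground state $\rho$ determines $J_r/J_l$ uniquely, and the
inversion never amplifies a relative error.}

The scale of the couplings can also be fixed, at least in principle. An
instantaneous pulse polarized along the rungs~\cite{Mentink} acts as
$e^{-i\phi H_r}$, where $\phi$ is an unknown multiple of the fluence. This
rotation is known from the spin-chirality duality of ladders~\cite{Momoi}.
Equations~(\ref{comm}) and (\ref{rot}) give
\begin{equation}
e^{i\phi H_r}H_le^{-i\phi H_r}
=H_l-\sum_\square\bigl(2X\sin^2\phi+\tfrac12\Gamma\sin2\phi\bigr).
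\end{equation}
In equilibrium $\langle\Gamma\rangle=0$ by Eq.~(\ref{comm}). Since
$[H,H_l]=J_r[H_r,H_l]$, a delay $t$ after the pulse adds $J_rt$ to $\phi$,
to first order in $t$. The change of the leg polarizability is therefore
\begin{equation}
\delta P_l=-2J'_l\langle X\rangle\sin^2(\phi+J_rt)+O(t^2)
\label{pulse}
\end{equation}
at every $T\ge0$. The amplitude is proportional to the first moment of the
rung spectrum, so it is nonzero whenever there is two-magnon scattering.
The period of the fringes in fluence calibrates $\phi$, and their initial
drift with delay is $J_r$.

\section{Relation to Experimental Results}

Table~\ref{tab} lists the measurements needed in each case. The intensity
ratios $0.52$ for La$_6$Ca$_8$Cu$_{24}$O$_{41}$ and $0.39$ for
Sr$_{14}$Cu$_{24}$O$_{41}$~\cite{Sugai,FS} supply only $\kappa^2$, and they
are compatible with any $J_r/J_l$. Depending on the assumed Raman
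couplings, Ref.~\cite{FS} obtained $J_r/J_l=0.72$ or $0.52$ for the first
material, and $0.63$ or $0.39$ for the second. The line-shape fits of
Ref.~\cite{Schmidt} give about $0.83$ and $0.67$, with the ring exchange set
to one fifth of $J_r$ on the basis of other work. Those parameters are
admissible. If they are correct, Eq.~(\ref{law}) cannot be exact at any
positive temperature. The ratios (\ref{y}) would then determine the ring
exchange together with $J_r/J_l$.

We have not reanalyzed any data, and our results have three practical
limits. First, Eqs.~(\ref{inv1}) and (\ref{inv2}) can be applied directly
only where temperatures well above the exchange constants are accessible.
For the cuprates one must evaluate Eqs.~(\ref{W}) and (\ref{M}) numerically
and fit them. These are static quantities, so no line shape has to be
calculated, and we have shown that exact data admit only one solution. We
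have not estimated the constant in Eq.~(\ref{lip}), and we expect it to be
large when the whole interval lies far below the spin gap.

Second, $W$ requires the magnetic central line to be separated from other
quasielastic scattering, and $P_a$ requires the subtraction of a
nonmagnetic background. The first-moment method needs neither, although it
does need a stable intensity scale.

Third, the form (\ref{R}) of the Raman operator is assumed, as it is in
Refs.~\cite{FS,SKU,Schmidt}. The laser should therefore be kept away from
resonance.

\begin{table}
\caption{Data that determine the exchange constants when the Raman
couplings are unknown. The temperature interval is arbitrary. The first row
assumes that the Raman couplings do not depend on temperature.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Model&Data&Constants fixed\\
\hline
Heisenberg&first moment at one angle, on an interval&$J_r,J_l$\\
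$J_d=0$&$y_1,y_2$ on an interval&$J_r,J_l,J_c$\\
Eq.~(\ref{H})&$y_1,\dots,y_4$ on an interval&$J_r,J_l,J_d,J_c$\\
Eq.~(\ref{H}), generic&$y_1,\dots,y_4$ at two temperatures&$J_r,J_l,J_d,J_c$\\
Heisenberg, $T=0$&$\kappa$ and $P_r/P_l$&$J_r/J_l$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}

Within Fleury-Loudon-Elliott theory, the exchange constants of a spin ladder
can be obtained from light scattering without assuming values for the Raman
couplings. Two frequency moments give the rung, leg, diagonal and ring
exchange through explicit high-temperature formulas. The same moments fix
these constants uniquely on any temperature interval, and generically at
two temperatures. At positive temperature the angular law of Freitas and
Singh singles out the Heisenberg ladder among the models considered here.
For that ladder, the unknown factor in the law can itself be measured.

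\end{document}
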